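\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\F}{\mathbb F}
\newcommand{\Cent}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\Norm}[2]{\mathrm{N}_{#1}(#2)}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\tV}{\widetilde V}

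\title[Characters of maximal degree and Gagola pairs]{Finite Groups with a Character of Maximal Degree and the Linear Groups of Gagola Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20D20, 20D45, 20B20}
\keywords{Character degree, Gagola character, Camina pair, transitive linear group}

\begin{document}
\raggedbottom
\begin{abstract}
Let $G$ be a finite group of order $d(d+e)$, where $d$ is an irreducible
character degree and $e>1$. Hung, Lewis and Schaeffer Fry proved that
$|G|\le e^4-e^3$ and asked which groups attain this bound. We show that it
is attained by a nonsolvable group exactly when $e=16$ or $e=25$. We also
solve the existence problem left by Gagola's 1983 description of groups with
a character vanishing on all but two classes: a transitive linear group in
characteristic $p$ is induced on the minimal normal subgroup of such a group
if and only if its vector stabilizers are $p$-groups. Some of the results we
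quote depend on the classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}

In 2008, Snyder \cite{Snyder} wrote the order of a finite group $G$ with an
irreducible character of degree $d$ as $d(d+e)$, and proved that $|G|$ is
bounded in terms of $e$ when $e>1$. After improvements by Isaacs
\cite{Isaacs}, Durfee and Jensen \cite{DJ}, and Lewis \cite{Lewis}, the sharp
bound $|G|\le e^4-e^3$ was obtained by Hung, Lewis and Schaeffer Fry
\cite{HLS}, who asked for a classification of the groups attaining it. We
call these groups \emph{extremal}. For an extremal group $e$ is a prime
power, and Isaacs gave a solvable example for every prime power. The
nonsolvable examples have been much harder to locate.

The question leads back to work of Gagola \cite{Gagola} on groups with an
irreducible character that vanishes on all but two conjugacy classes. Every
extremal group has such a character \cite[Theorem~7.2]{HLS}. A group $G$ with
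a Gagola character has a unique minimal normal subgroup $N$, which is a
$p$-group, and $H=G/\mathrm O_p(G)$ acts faithfully on $N$ and transitively
on its nonidentity elements, with $p$-groups as stabilizers. Gagola showed
that if $H$ is nonsolvable, then the last term of its derived series is
$\SL_2(q)$ with $|N|=q^2$, or $\SL_2(5)$ with
$|N|\in\{3^4,11^2,29^2,59^2\}$, or $\SL_2(13)$ with $|N|=3^6$. He gave
solvable examples with $p\mid|H|$ for $p=2,3$, and Lewis \cite{LewisCamina}
did so for all $p$. The work closest to ours is that of Jensen and Lewis
\cite{JL}. They classified the extremal groups with $e$ prime or
$e\in\{4,9,25\}$, finding a nonsolvable one for $e=25$, and showed that a
nonsolvable extremal group with a normal Sylow $p$-subgroup must have
$e\in\{11^2,29^2,59^2\}$.

These results give necessary conditions, and they leave two existence
problems. Which groups on Gagola's list arise from an extremal group, and
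which arise at all? As far as we know, the only nonsolvable groups $H$
realized so far are the three coming from sharply $2$-transitive groups and
the one found by Jensen and Lewis. We solve both problems.

\begin{mainthm}\label{thm:extremal}
Let $G$ be an extremal group with $e=p^n$, and set $H=G/\mathrm O_p(G)$.
Then either $H$ is isomorphic to a subgroup of $\GammaL_1(e)$, or one of the
following holds:
\begin{enumerate}
\item $e=9$ and $H\cong\SL_2(3)$;
\item $e=16$ and $H\cong\mathsf A_5$ or $\mathsf S_5$;
\item $e=25$ and $H\cong\SL_2(5)$.
\end{enumerate}
All four exceptions occur. In particular, a nonsolvable extremal group exists
if and only if $e\in\{16,25\}$.
\end{mainthm}

So a nonsolvable extremal group has order $61440$ or $375000$. We do not
enumerate the isomorphism types of extremal groups. Once the condition on the
order is dropped, there is no obstruction beyond those found by Gagola.

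\begin{mainthm}\label{thm:realize}
Let $N\ne1$ be a finite elementary abelian $p$-group, and let $H\le\GL(N)$.
There is a finite group with a Gagola character that has $N$ as its minimal
normal subgroup and induces $H$ on $N$ if and only if $H$ is transitive on
the nonidentity elements of $N$ and their stabilizers are $p$-groups.
\end{mainthm}

In particular, the non-abelian composition factors of groups with a Gagola
character are exactly the groups $\mathrm{PSL}_2(q)$ with $q\ge4$.

The method for Theorem~\ref{thm:extremal} comes from the solution of Brauer's
Problem~33 by Li and Zeng \cite{LZ}. They run through Hering's list of
transitive linear groups, choose a subgroup of coprime order with no fixed
points on the socle, and use the Frattini argument to lift its normalizer to
a subgroup that avoids the socle. In their setting this yields a forbidden
involution. In ours it yields a large subgroup to which a fully ramified
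character extends. The normalizer of an involution removes the exceptional
linear groups, and a refinement using the eigenvalues of a torus removes
$\SL_2(q)$ for all but a few $q$. Theorem~\ref{thm:realize} is proved by
constructing groups that act regularly on the complement of a submodule. For
$\SL_2(q)$ the construction rests on a Dickson invariant.

Section~2 collects the facts on Gagola pairs and proves the two splitting
lemmas. Section~3 restricts the linear group of an extremal group, and
Section~4 contains the constructions. Both theorems are deduced in Section~5.

\section*{AI declaration}
The arguments and text of this paper were produced by an AI system. No proof
depends on a computer calculation.

\section{Preliminaries}

\subsection{Notation}

Groups are finite unless they are matrix groups over an infinite ring. We use
standard facts on coprime action and commutators without comment; see
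\cite{Huppert}. The $p$-part of an integer $m$ is $m_p$. The set of
nonidentity elements of $G$ is $G^\#$, and $G^{(\infty)}$ is the last term of
its derived series.

We call $(G,N)$ a \emph{Gagola pair} if $N\unlhd G$ and exactly one
$\chi\in\Irr(G)$ does not contain $N$ in its kernel. We then define $e$ by
$|G|=\chi(1)(\chi(1)+e)$. A group with a Gagola character forms a Gagola pair
with its unique minimal normal subgroup \cite[Lemma~2.1]{Gagola}, and the
converse is contained in Lemma~\ref{lem:basic}. For a nonzero finite
$\F_p$-space $V$, we call $H\le\GL(V)$ \emph{admissible} if it is transitive
on $V^\#$ and the stabilizers are $p$-groups.

\subsection{Auxiliary results}

The first lemma is essentially due to Gagola \cite{Gagola}. We include the
short proof.

\begin{lemma}\label{lem:basic}
Let $(G,N)$ be a Gagola pair, let $1\ne\lambda\in\Irr(N)$, and let $P$ be the
stabilizer of $\lambda$ in $G$.
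\begin{enumerate}
\item The character $\chi$ vanishes outside $N$, the set $N^\#$ is a
conjugacy class, and every class outside $N$ is a union of cosets of $N$.
\item $N$ is an elementary abelian $p$-group and lies in every nontrivial
normal subgroup of $G$.
\item $\Cent GN=\mathrm O_p(G)$, and $G/\mathrm O_p(G)\le\GL(N)$ is
admissible.
\item $P$ is a Sylow $p$-subgroup of $G$, and $|P:N|=e^2$.
\item If $N\le R\le P$ and $\lambda$ extends to $R$, then $|P:R|\ge e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference of the regular characters of $G$ and $G/N$ is $\chi(1)\chi$.
So $\chi$ is zero outside $N$ and a negative constant on $N^\#$, which gives
(i). It follows that $N$ is a minimal normal $p$-subgroup for some $p$. As
$\chi$ is faithful, a nontrivial normal subgroup is an intersection of
kernels of other irreducible characters. This proves (ii).

If a $p'$-element $g\ne1$ centralized $x\in N^\#$, then $g$ and $gx$ would
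have different orders, contrary to (i). Hence $\Cent Gx$ is a $p$-group of
index $|N|-1$, and (iii) follows. All nonprincipal characters of $N$ lie
under $\chi$ and so are conjugate. Thus $|G:P|=|N|-1$, and $P$ is a Sylow
$p$-subgroup. By the Clifford correspondence, a unique $\psi\in\Irr(P)$ lies
over $\lambda$. Then $\psi(1)^2=|P:N|$ and $\chi(1)=(|N|-1)\psi(1)$, whence
$e=\psi(1)$. Finally, if $\mu\in\Irr(R)$ extends $\lambda$, then $\psi$ is a
constituent of $\mu^P$, which has degree $|P:R|$.
\end{proof}

\begin{theorem}[Hung--Lewis--Schaeffer Fry]\label{thm:hls}
Let $|G|=d(d+e)$, where $d>1$ is an irreducible character degree and $e>1$.
Then $|G|=e^4-e^3$ if and only if $G$ has a Gagola character of degree $d$
and a unique minimal normal subgroup, of order $e$.
\end{theorem}
\begin{proof}
See \cite[Theorem~7.2]{HLS}.
\end{proof}

The next lemma is our counterpart of the normalizer lemma of Li and Zeng
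\cite[Lemma~2.4]{LZ}.

\begin{lemma}\label{lem:normalizer}
Let $(G,N)$ be a Gagola pair, and set $Q=\mathrm O_p(G)$ and $H=G/Q$. Let
$X\ne1$ be a $p'$-subgroup of $G$, with image $\overline X$ in $H$. Then
$\Norm GX\cap N=1$, the group $\Norm GX$ maps onto $\Norm H{\overline X}$
with kernel $\Cent QX$, and
\[
|\Cent QX|\cdot|\Norm H{\overline X}|_p\le e.
\]
\end{lemma}
\begin{proof}
The complements to $Q$ in $QX$ are conjugate by the Schur--Zassenhaus
theorem, so the Frattini argument shows that $\Norm GX$ maps onto
$\Norm H{\overline X}$. The kernel is $\Norm QX=\Cent QX$, and $\Cent NX=1$
by Lemma~\ref{lem:basic}(iii). Replacing $X$ by a conjugate, assume that $P$
contains a Sylow $p$-subgroup $P_1$ of $\Norm GX$. The $P$-invariant
character $\lambda$ extends to $N\rtimes P_1$. Therefore
$e\le|P:NP_1|=e^2/|P_1|$.
\end{proof}

We also need a splitting criterion for groups that are normalized, rather
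than centralized, by a $p'$-group. Let $q$ be a power of $p$, and let
$T=\F_q^\times$ act on a $p$-group $R$. Over $\overline{\F}_p$, each
$T$-composition factor of $R$ is a sum of characters $\tau\mapsto\tau^w$. The
residues $w$ modulo $q-1$ that occur are the \emph{weights} of $R$. They form
a set closed under multiplication by $p$.

\begin{lemma}\label{lem:split}
Let $Z\le\ZZ(R)$ be elementary abelian and $T$-invariant. Suppose that no
weight of $Z$ is a weight of $R/Z$ or a sum of two weights of $R/Z$. Then
$R=Z\times R_1$ for a $T$-invariant subgroup $R_1$.
\end{lemma}
\begin{proof}
Let $\gamma_i$ be the terms of the lower central series of $R$. Since $Z$ is
central, $\gamma_{i+1}/\gamma_{i+2}$ is a $T$-equivariant image of
$(\gamma_iZ/\gamma_{i+1}Z)\otimes(R/R'Z)$. Hence each weight of $R'$ is a sum
of two weights of $R/Z$. The $p$th power map sends $R/R'Z$ onto $\Phi(R)/R'$.
So $Z$ and $\Phi(R)$ have no common weight, and $Z\cap\Phi(R)=1$. Take for
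$R_1/\Phi(R)$ a $T$-invariant complement to the image of $Z$ in $R/\Phi(R)$.
\end{proof}

\begin{theorem}[Hering]\label{thm:hering}
Let $H\le\GL_n(p)$ be transitive on the nonzero vectors. Up to conjugacy, $H$
is of one of the following types:
\begin{enumerate}
\item $H\le\GammaL_1(p^n)$;
\item $H\le\GammaL_m(q)$ with $q^m=p^n$ and $m\ge2$, and $H$ has a normal
subgroup $\SL_m(q)$, $\Sp_m(q)$, or $G_2(q)'$, the last with $m=6$ and $p=2$;
\item $n=2$, and either $p\in\{5,7,11,23\}$ and $\SL_2(3)\unlhd H$, or
$p\in\{11,19,29,59\}$ and $\SL_2(5)\unlhd H$;
\item $p^n=3^4$, and $H$ has a normal subgroup that is $\SL_2(5)$ or
extraspecial of order $32$;
\item $(H,p^n)$ is $(\mathsf A_6,2^4)$, $(\mathsf A_7,2^4)$, or
$(\SL_2(13),3^6)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{Hering} and \cite[Appendix~1]{Liebeck}.
\end{proof}

This yields the following form of Gagola's list.

\begin{lemma}\label{lem:list}
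An admissible group $H\le\GL_n(p)$ is, up to conjugacy, of one of the
following types:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $H\le\GammaL_1(p^n)$;
\item $p^n=q^2$ with $q\ge3$, and $H=\SL_2(q)\rtimes\langle\phi\rangle$,
where $\phi$ is a field automorphism of $p$-power order;
\item $n=2$, $p\ge5$, $|H|_p=1$, and $H$ has a normal subgroup $\SL_2(3)$ or
$\SL_2(5)$;
\item $p=3$, $|H|_3=3$, and either $n=4$ and $\SL_2(5)\unlhd H$, or $n=6$ and
$H=\SL_2(13)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $p'$-part of $|H|$ is $p^n-1$. This excludes $\mathsf A_6$,
$\mathsf A_7$, and Theorem~\ref{thm:hering}(ii) with $m\ge3$. The
extraspecial group is excluded because it contains an involution other than
$-1$. If $m=2$, then $H/\SL_2(q)$ is a $p$-subgroup of
$\F_q^\times\rtimes\Aut(\F_q)$, and so is conjugate into $\Aut(\F_q)$. Note
that $\SL_2(2)=\GammaL_1(4)$. In parts (iii) and (iv) of
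Theorem~\ref{thm:hering}, the normal subgroup $\SL_2(3)$ or $\SL_2(5)$ is
irreducible. Its centralizer is therefore a $p'$-group, and its automorphism
group is $\mathsf S_4$ or $\mathsf S_5$, respectively. This gives the stated
values of $|H|_p$.
\end{proof}

\section{The extremal case}

In this section $(G,N)$ is a Gagola pair with $|N|=e=p^n$, and $\lambda$,
$P$, $Q$, $H$ are as in Lemmas~\ref{lem:basic} and \ref{lem:normalizer}. We
assume that $H$ has type (II) with $q=p^f\ge4$, type (III), or type (IV). Our
aim is to show that $H$ has type (II) and $q\in\{4,5\}$.

Let $H_0$ be the normal subgroup $\SL_2(q)$, $\SL_2(5)$ or $\SL_2(13)$ named
in Lemma~\ref{lem:list}. When the subgroup named there is $\SL_2(3)$, let
$H_0$ be its subgroup $\mathsf Q_8$. Thus $H_0=\mathrm O^p(H_0)\unlhd H$. In
type (II) we have $q\le|H|_p\le qf<q^2$. So in all cases
\begin{equation}\label{eq:order}
|H|_p<e\qquad\text{and}\qquad|Q:N|=e^2/|H|_p.
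\end{equation}
By a \emph{factor} we mean a factor of a fixed chief series of $G$ between
$N$ and $Q$. Each factor is an irreducible $\F_pH$-module, and so is
semisimple as an $H_0$-module.

\begin{lemma}\label{lem:center}
We have $\ZZ(Q)=N<Q$.
\end{lemma}
\begin{proof}
By \eqref{eq:order}, $N<Q$. The class size of an element of
$\ZZ(Q)\setminus N$ would divide $|H|$, and would be a multiple of $e$ by
Lemma~\ref{lem:basic}(i). This is impossible, as $|H|_p<e$.
\end{proof}

In $\SL_2(q)$, let $U$ and $U^-$ be the upper and lower unitriangular
subgroups, and let $T$ be the diagonal subgroup. We use Steinberg's tensor
product theorem, and the fact that an irreducible module $M$ in
characteristic $p$ is generated by $\Cent M{U^-}$ as a $U$-module; see
\cite[\S2.8]{GLS}.

\begin{lemma}\label{lem:modules}
Let $M$ be a nontrivial irreducible $\F_pH_0$-module, assumed faithful if
$H_0=\mathsf Q_8$.
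\begin{enumerate}
\item We have $|M|\ge e$.
\item If $p=2$, $|M|\le q^3$, and $M\not\cong N$, then some nontrivial
subgroup of $T$ centralizes both $\Cent MU$ and $\Cent M{U^-}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear in type (III). In type (IV) it holds because $3$ has order
$4$ modulo $5$ and order $6$ modulo $7$. Let $H_0=\SL_2(q)$. An absolutely
irreducible constituent of $M$ has highest weight $\sum_{i<f}a_ip^i$ with
$0\le a_i<p$. If the cyclic sequence $(a_i)$ has least period $h=f/r$, then
\[
\dim_{\F_p}M=hb^r,\qquad\text{where }b=\prod_{i<h}(a_i+1)\ge2.
\]
Since $b^r\ge2r$, we obtain (i). In (ii), $b$ is a power of $2$ and
$b^r\le3r$, so $b=2$. Also $r>1$, since $M\not\cong N$. The weights of $T$ on
$\Cent MU$ and $\Cent M{U^-}$ are then multiples of
$m=(q-1)/(2^h-1)>1$. The subgroup of order $m$ in $T$ has the required
property.
\end{proof}

For odd $p$, we apply Lemma~\ref{lem:normalizer} to a subgroup of order $2$.

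\begin{proposition}\label{prop:odd}
Suppose that $p$ is odd, and let $t\in G$ be an involution. Set $C=\Cent Gt$,
$D=\Cent Qt$, $A=[Q,t]$, and $S=\mathrm O^p(C_0)$, where $C_0$ is the
preimage of $H_0$ in $C$.
\begin{enumerate}
\item One factor is isomorphic to $N$ as an $H_0$-module, and $H_0$
centralizes all the others.
\item $Q=AD$, $SQ/Q=H_0$, and $[S,D]=1$.
\item The group $B=N\times(A\cap D)$ is normal in $G$, and $A/B\cong N$ as
$H_0$-modules.
\item $[A,D]\le N$, and the maps $\theta_d:aB\mapsto[a,d]$ define an
embedding of $D$ in $\Hom_S(A/B,N)$.
\end{enumerate}
Moreover, $H$ has type \textup{(II)}.
\end{proposition}
\begin{proof}
As $\Cent Nt=1$, the image of $t$ in $H$ is $-1$. This element lies in $H_0$,
and it either centralizes or inverts each factor. Lemma~\ref{lem:normalizer}
gives
\[
G=QC\qquad\text{and}\qquad|D|\le e/|H|_p.
\]
Since $Q=AD$, we have $G=AC$ and $A\unlhd G$. Also $D\ne1$, because $Q$ is
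non-abelian.

We claim that $H_0$ centralizes every factor $M$ centralized by $t$. Here
$|M|\le|D|$. If $p\mid|H|$, then $|M|<e$ and Lemma~\ref{lem:modules}(i)
applies. Otherwise $H$ has type (III) and $\dim M\le2$. A subgroup $\SL_2(3)$
of the normal subgroup named in Lemma~\ref{lem:list} acts on $M$ through
$\mathsf A_4$. The four-group maps into $\SL(M)$, which has at most one
involution, and so it acts trivially. Hence $\mathsf Q_8$ and its normal
closure $H_0$ act trivially. This proves the claim. It follows that $C_0$
stabilizes a normal series of $D$, so $[S,D]=1$. Thus (ii) holds.

The product of the orders of the factors inverted by $t$ is $|Q:N|/|D|$. This
number is at least $e$ and less than $e^2$. By Lemma~\ref{lem:modules}(i),
there is exactly one such factor $A_0/B_0$, and it is irreducible for $H_0$.
Then $N\le A\le A_0$ and $A\not\le B_0$. The subgroup $A\cap B_0$ equals
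$N\times(A\cap D)=B$, and $A/B\cong A_0/B_0$.

We have $[A,D,t]\le[B,t]\le N$ and $[D,t,A]=1$. Since $A=[A,t]$, the three
subgroups lemma gives $[A,D]\le N$. As $N\le\ZZ(Q)$ and
$[A\cap D,D]\le N\cap D=1$, the map $d\mapsto\theta_d$ is a homomorphism from
$D$ to $\Hom_S(A/B,N)$. Its kernel $\Cent DA$ is normal in $AC=G$ and meets
$N$ trivially, so it is trivial. This is (iv).

Now $N$ is irreducible for $H_0$ by Lemma~\ref{lem:modules}(i), and $D\ne1$.
Hence $A/B\cong N$, which proves (i) and (iii) and shows that $|D|=e/|H|_p$.
Since $H_0$ is non-abelian, $N$ has dimension at least $2$ over the field
$\End_{H_0}(N)$. So (iv) gives $|D|\le\sqrt e$, that is, $|H|_p\ge\sqrt e$.
This excludes types (III) and (IV).
\end{proof}

From now on $H_0=\SL_2(q)$. Part (i) of Proposition~\ref{prop:odd} remains
true in characteristic $2$.

\begin{lemma}\label{lem:even}
If $p=2$, then one factor is isomorphic to $N$ as an $H_0$-module, and $H_0$
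centralizes all the others.
\end{lemma}
\begin{proof}
Since $|Q:N|\le q^3$, Lemma~\ref{lem:modules}(i) shows that at most one
factor is nontrivial for $H_0$, and that such a factor is irreducible for
$H_0$. Suppose that no factor is isomorphic to $N$. By
Lemma~\ref{lem:modules}(ii), there is a subgroup $1\ne X\le T$ centralizing
$\Cent MU$ and $\Cent M{U^-}$ for every factor $M$.

Let $N=Q_0<Q_1<\dots<Q_k=Q$ be our series. By Lemma~\ref{lem:center}, there
is a least $i\ge1$ with $[Q_1,Q_i]\ne1$. Commutation induces a nonzero
$H_0$-equivariant biadditive map
\[
\beta:M_1\times M_2\longrightarrow N,\qquad M_1=Q_1/N,\quad M_2=Q_i/Q_{i-1}.
\]
Since $\Cent NX=1$, the map $\beta$ vanishes on
$\Cent{M_1}U\times\Cent{M_2}{U^-}$. Applying $U$, we see that it vanishes on
$\Cent{M_1}U\times M_2$. But $\Cent{M_1}U$ generates $M_1$ as an
$H_0$-module, so $\beta$ is zero, a contradiction.
\end{proof}

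Let $G_0$ be the preimage of $H_0$ in $G$, and set $P_0=P\cap G_0$. Choose
coordinates so that $P_0/Q=U$. By the Schur--Zassenhaus theorem, we may
regard $T$ as a subgroup of $\Norm{G_0}{P_0}$. Set
\[
N_1=\Cent N{P_0}=[N,P_0].
\]
Then $N_1\le\ker\lambda$. We identify $T$ with $\F_q^\times$ so that $\tau$
acts on $N_1$, $N/N_1$ and $U$ as multiplication by $\tau$, $\tau^{-1}$ and
$\tau^2$, respectively.

\begin{proposition}\label{prop:generic}
We have $q\in\{4,5,8,9\}$.
\end{proposition}
\begin{proof}
Suppose not, and let $\mathcal W=\{0\}\cup\{p^i,2p^i:i\ge0\}$. We first show
that
\begin{equation}\label{eq:weights}
w+w'+p^k\not\equiv0\pmod{q-1}\qquad(w,w'\in\mathcal W,\ k\ge0).
\end{equation}
A nonempty sum of powers of $p$ that is divisible by $q-1$ has at least
$(p-1)f$ terms. Indeed, take a shortest such sum and reduce its exponents
modulo $f$. No power occurs $p$ times, so the sum is at most $q-1$, and
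equality forces every power to occur $p-1$ times. If $p=2$, the left side of
\eqref{eq:weights} is a sum of at most three powers of $2$, while $f\ge4$. If
$p$ is odd, it is a sum of at most five powers of $p$, while $(p-1)f\ge6$.
This proves \eqref{eq:weights}.

Let $A/B$ be the factor isomorphic to $N$, and set $A_1/B=\Cent{A/B}{P_0}$.
The group $A/A_1$ is central in $P_0/A_1$ and has weights $-p^k$, whereas the
weights of $P_0/A$ lie in $\mathcal W$. By Lemma~\ref{lem:split},
\[
P_0/A_1=A/A_1\times R/A_1
\]
for some $T$-invariant subgroup $R$. All weights of $R/N$ lie in
$\mathcal W$, and $N/N_1$ is central in $R/N_1$ with weights $-p^k$. A second
application of Lemma~\ref{lem:split} shows that $N/N_1$ is a direct factor of
$R/N_1$. Hence $\lambda$ extends to $R$. But
$|P:R|=q\,|P:P_0|=|H|_p<e$, contrary to Lemma~\ref{lem:basic}(v).
\end{proof}

Condition \eqref{eq:weights} fails for $q=9$ and $q=8$, so these values need
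a closer look at $Q$. In both cases $H=H_0$ and $P=P_0$.

\begin{lemma}\label{lem:nine}
We have $q\ne9$.
\end{lemma}
\begin{proof}
Suppose that $q=9$. We use the notation of Proposition~\ref{prop:odd},
choosing $t$ so that $C\cap P$ is a Sylow $3$-subgroup of $C$. The groups $D$
and $B$ are elementary abelian, and $S$ is perfect.

\medskip\noindent\emph{The group $A$ is abelian.}
Since $A'\le B$ and $[A,B]\le N\le\ZZ(A)$, collection gives
\begin{equation}\label{eq:cube}
(xy)^3=x^3y^3[y,x]^3[y,x,x][y,x,y]^5=x^3y^3[y,x,x][y,x,y]^{-1}
\qquad(x,y\in A).
\end{equation}
In particular, $x^3$ depends only on $xB$. As $t$ inverts $A/B$, it inverts
$x^3\in B$, so $x^3\in N$. Thus cubing is an $S$-equivariant map $A/B\to N$.
An equivariant map from the natural module of $\SL_2(9)$ to itself is a
scalar multiplication, because the group is transitive on the nonzero vectors
and the stabilizer of such a vector fixes only its multiples. So cubing is a
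homomorphism, and $[y,x,x]=[y,x,y]$ by \eqref{eq:cube}.

If $c=[y,x]\notin N$, then $aB\mapsto[c,a]$ is injective by
Proposition~\ref{prop:odd}(iv). This gives $xB=yB$, and then $c\in N$ after
all. Hence $A'\le N$. Since $A=[A,t]$, the involution $t$ inverts $A/N$, and
$B=N$. It follows that $t$ centralizes $A'\le N$, so $A'=1$.

\medskip\noindent\emph{The group $S$ is $\SL_2(9)$.}
Write $A$ additively. Multiplication by $3$ from $A/N$ to $N$ is zero or
bijective. Let $(\mathcal O,\varpi)$ be
$(\F_9[\varepsilon]/(\varepsilon^2),\varepsilon)$ in the first case and
$(\mathbb Z[i]/(9),3)$ in the second. We can identify the abelian group $A$
with $\mathcal O^2$ so that $N=\varpi\mathcal O^2$, the group $S$ acts on
$A/N=\F_9^2$ as $\SL_2(9)$, and $\varpi:A/N\to N$ is $S$-equivariant. Then
$SD$ acts through the group
\[
\Gamma=\{(1+\eta)\sigma:\eta\in\Hom(A/N,N),\ \sigma\in\SL_2(\mathcal O)\}.
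\]
Using $\varpi$, regard $\eta$ as an additive endomorphism of $\F_9^2$. It is
uniquely the sum of a linear and a conjugate-linear map. Let $\tr\eta$ be the
trace of the linear part. This is invariant under conjugation by $\SL_2(9)$,
and it is zero when $1+\eta\in\SL_2(\mathcal O)$. Hence
$(1+\eta)\sigma\mapsto\tr\eta$ is a well-defined homomorphism
$\Gamma\to\F_9$. It vanishes on the perfect group $S$. It does not vanish on
$d\in D^\#$, since $\theta_d$ is a nonzero scalar. So $S\cap Q=S\cap D=1$.

\medskip\noindent\emph{The contradiction.}
We may now take $U=S\cap P$ and $T\le S$. Write $N=\F_9^2$ and
$U=\{u_x:x\in\F_9\}$, where $u_x(\alpha,\beta)=(\alpha+x\beta,\beta)$. Set
$A_1/N=\Cent{A/N}U$. For $a\in A_1$, let $g(a,x)$ be the second coordinate of
$(u_x-1)a\in N$. Since $u_x-1$ and $u_1-1$ commute, we have
$g(a,x)=x\,g(a,1)$. Also $g(\tau a,\tau^2x)=\tau^{-1}g(a,x)$ for $\tau\in T$.
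Thus $g(\cdot,1)$ is an additive map on $A_1/N$ with
\[
g(\tau a,1)=\tau^{-3}g(a,1).
\]
The weights of $A_1/N$ are $1$ and $3$, and neither is $-3$ modulo $8$. So
$g=0$, that is, $[A_1,U]\le N_1$. Moreover $[A_1,D]\le N_1$, and $DU$ is
abelian. Therefore $R=A_1DU$ is abelian modulo $N_1$, and $\lambda$ extends
to $R$. As $|P:R|=9<e$, this contradicts Lemma~\ref{lem:basic}(v).
\end{proof}

\begin{lemma}\label{lem:eight}
We have $q\ne8$.
\end{lemma}
\begin{proof}
Suppose that $q=8$. The weights of $N_1$ and $U$ are $1,2,4$, and those of
$N/N_1$ are $3,5,6$. No sum of two of $1,2,4$ is $0$ modulo $7$.

Set $L=G^{(\infty)}$, $A=[Q,L]$, and $D=\Cent QT$. Then $G=LQ$, $T\le L$,
$A=[A,L]$, and $Q=AD$. The Schur multiplier of $\SL_2(8)$ is trivial, so
$A=L\cap Q$. If $A_0/B_0$ is the factor isomorphic to $N$, then the perfect
group $L$ centralizes $Q/A_0$ and $B_0/N$. Setting $B=A\cap B_0$, we obtain
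$A/B\cong N$ and $[B,L]\le N\le B$.

\medskip\noindent\emph{The structure of $Q$.}
We have $B=N\times(B\cap D)$. The normal subgroup $\Phi(B)$ of $G$ therefore
meets $N$ trivially, and $B$ is elementary abelian. Modulo any hyperplane of
$B/N$, squaring defines an $L$-invariant quadratic form on $A/B\cong\F_2^6$.
This form has a nontrivial zero, so it vanishes by transitivity. Hence $A/N$
is elementary abelian. Now $[A,Q,L]\le[B,L]\le N$ and $[Q,L,A]=A'\le N$, so
$[A,Q]\le N$ by the three subgroups lemma. Thus $D/\Cent DA$ embeds in
$\Hom(A,N)$. Since $\Cent DA\cap\ZZ(D)\le\ZZ(Q)\cap D=1$, we get
$\Cent DA=1$, and $D$ is abelian.

\medskip\noindent\emph{An abelian subgroup.}
Set $A_1/B=\Cent{A/B}P$ and $A_+=[A_1,T]N$, so that
$A_1/N=A_+/N\times B/N$. The commutator map $A_1/B\times P/Q\to B/N$ is
biadditive, and it is trivial by comparison of weights. So $P$ centralizes
$A_1/N$. It follows that $P$ centralizes $A_+'$, whence $A_+'\le N_1$. On the
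other hand, $A_+'$ is an image of the exterior square of $A_+/N$, whose
weights are $3,5,6$. Thus $A_+$ is abelian. Separating weights, we write
\[
A_+/N_1=N/N_1\times E/N_1
\]
with $E$ invariant under $T$. For $d\in D$, the map $a\mapsto[a,d]$ is a
$T$-homomorphism $A_+/N\to N$, so $[A_+,D]\le N_1$.

\medskip\noindent\emph{The contradiction.}
If $g\in(P\cap L)\setminus A$, then $g^2B\in\Cent{A/B}g=A_1/B$. Hence
$(P\cap L)/A_1$ is elementary abelian, and $A/A_1$ has a $T$-invariant
complement $R_0/A_1$ in it. By Lemma~\ref{lem:split}, the central subgroup
$A_1/A_+$ has a $T$-invariant complement $R_+/A_+$ in $R_0/A_+$. Thus
$R_+\cap Q=A_+$ and $R_+/A_+\cong U$.

Let $g\in R_+\setminus A_+$ and $a\in A_+$. Since $g^2\in A_+$, we have
$1=[a,g^2]=[a,g][a,g]^g$, and so $[a,g]\in\Cent Ng=N_1$. Consequently $R_+$
centralizes each quotient of the series
\[
A\ge A_1\ge A_+\ge E,
\]
and these quotients have weights in $\{0,3,5,6\}$. Fix $d\in D$. If $[R_+,d]$
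lies in one term of the series, then $x\mapsto[x,d]$ induces a
$T$-homomorphism from $R_+/A_+$ to the following quotient, and this
homomorphism must be trivial. As $[R_+,d]\le A$, we conclude that
$[R_+,D]\le E$.

Therefore $R=\langle A_+,D,g\rangle$ normalizes $E$, and $R/E$ is abelian.
Since $N\cap E=N_1$, the character $\lambda$ extends to $R$. But
$|P:R|<|P:A_+D|=64=e$, contrary to Lemma~\ref{lem:basic}(v).
\end{proof}

\section{The constructions}

We first build the four exceptions of Theorem~\ref{thm:extremal}, and then
realize each type in Lemma~\ref{lem:list}. Like Gagola's examples
\cite{Gagola} for $p=2$ and $p=3$, all our groups are split extensions of an
abelian $p$-group. Actions in this section are on the left.

\begin{lemma}\label{lem:regular}
Let a group $K$ act on a finite abelian group $\tV$, and let $W<\tV$ be a
$K$-invariant subgroup such that $K$ is regular on $\tV\setminus W$. Set
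$G=\Irr(\tV)\rtimes K$ and $N=\Irr(\tV/W)$. Then $(G,N)$ is a Gagola pair
with $e=|W|$. If $|\tV|=|W|^2$, then $G$ is extremal.
\end{lemma}
\begin{proof}
The linear characters of $\Irr(\tV)$ are the elements of $\tV$, and those
that are nontrivial on $N$ form the regular orbit $\tV\setminus W$. Exactly
one irreducible character of $G$ lies over this orbit, and its degree is
$d=|K|=|\tV|-|W|$. Thus $|G|=d(d+|W|)$, and the assertions follow.
\end{proof}

\begin{proposition}\label{prop:examples}
There are extremal groups for which $(e,G/\mathrm O_p(G))$ is each of
$(9,\SL_2(3))$, $(16,\mathsf A_5)$, $(16,\mathsf S_5)$, and $(25,\SL_2(5))$.
\end{proposition}
\begin{proof}
For $q=3$, let $\mathcal O=\mathbb Z_3$ and let $\Gamma\cong\SL_2(3)$ be the
binary tetrahedral group. For $q=4$ and $q=5$, let $\mathcal O$ be the
completion of $\mathbb Z[\frac{1+\sqrt5}2]$ at $2$ and at $\sqrt5$,
respectively, and let $\Gamma\cong\SL_2(5)$ be the binary icosahedral group.
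The maximal ideal $\mathfrak p$ of $\mathcal O$ has index $q$. The Hamilton
quaternion algebra splits over $\mathbb Q_3$ and at every finite place of
$\mathbb Q(\sqrt5)$. After choosing an invariant lattice, we therefore have
$\Gamma\le\SL_2(\mathcal O)$.

Let $\tV=(\mathcal O/\mathfrak p^2)^2$ and $W=\mathfrak p\tV$. Let $K$ be the
group induced on $\tV$ by the matrices $a\gamma$ with $a\in1+\mathfrak p$ and
$\gamma\in\Gamma$. If $a\gamma$ fixes a vector outside $W$, then
\[
0\equiv\det(a\gamma-1)=(a-1)^2+a(2-\tr\gamma)\pmod{\mathfrak p^2},
\]
so $2-\tr\gamma\in\mathfrak p^2$. For $\gamma$ of order $2,3,4,5,6,10$, the
number $2-\tr\gamma$ is respectively
\[
4,\quad3,\quad2,\quad\tfrac{5\pm\sqrt5}2,\quad1,\quad\tfrac{3\pm\sqrt5}2.
\]
Hence $\gamma=1$, or else $q=4$ and $\gamma=-1$. In either case $a\gamma$ is
a scalar, and so acts trivially. This shows that $K$ is semiregular on
$\tV\setminus W$, and that $|K|=72,240,600$ for $q=3,4,5$. These numbers
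equal $q^4-q^2$, so Lemma~\ref{lem:regular} applies with $e=q^2$. The group
induced on $\tV/W$ is $\SL_2(3)$, $\mathsf A_5$, or $\SL_2(5)$, respectively.

To obtain $\mathsf S_5$, let $q=4$. The nontrivial Galois automorphism of
$\mathcal O$ over $\mathbb Z_2$ has the same effect on the character of
$\Gamma$ as a transposition $\alpha\in\Aut(\Gamma)\cong\mathsf S_5$. So
$\alpha$ is induced by a semilinear map $s$ of
$\mathcal O^2\otimes\mathbb Q$. As $\Gamma$ is irreducible modulo $2$, its
invariant lattices are the multiples of $\mathcal O^2$, and we may assume
that $s\mathcal O^2=\mathcal O^2$. Then $s^2$ is a scalar in
$\mathbb Z_2^\times$. Every such scalar is a norm from $\mathcal O^\times$,
so we may rescale $s$ to get $s^2=-1$. The group
$K_1=\langle\Gamma,s\rangle$ has order $240$ and
$K_1/\langle-1\rangle\cong\mathsf S_5$. Its elements of prime order lie in
$\Gamma$, which is semiregular on $\tV\setminus W$. Hence $K_1$ is regular on
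$\tV\setminus W$, and it induces $\mathsf S_5$ on $\tV/W$.
\end{proof}

For the rest of the section, fix an admissible group $H\le\GL(V)$. A
\emph{lift} consists of an epimorphism $K\to H$, with kernel $I$ say, a
finite $\F_pK$-module $\tV$, and a $K$-epimorphism $\pi:\tV\to V$. We write
$\tV^\circ=\tV\setminus\ker\pi$. The lift is \emph{regular} if $K$ is regular
on $\tV^\circ$. Our goal is to show that a regular lift always exists.

Let $\Omega$ be an $H$-set with an $H$-map $\Omega\to V^\#$. A lift
\emph{realizes} $\Omega$ if $\pi:\tV^\circ\to V^\#$ factors through a
surjective $K$-map $\Psi:\tV^\circ\to\Omega$ on whose fibres $I$ acts
regularly. A lift realizing a regular $H$-set is regular. If $(K_i,\tV_i)$
realizes $\Omega_i$ for $i=1,2$, then
\begin{equation}\label{eq:product}
(K_1\times_HK_2,\ \tV_1\times_V\tV_2)\quad\text{realizes}\quad
\Omega_1\times_{V^\#}\Omega_2,
\end{equation}
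since the kernel is $I_1\times I_2$ and the fibres are products of fibres.

Given a finite field $F$ and an injective additive map $\iota:V\to F$, let
$\mathcal A$ be the ring of functions $H\to F$, with $(ha)(g)=a(gh)$. We
identify $v\in V$ with the function $g\mapsto\iota(gv)$. Then $V$ is an
$H$-submodule of $\mathcal A$, and every nonzero element of $V$ is a unit.

The next lemma passes to a diagonal subgroup, a device used in the examples
of Lewis \cite{LewisCamina}.

\begin{lemma}\label{lem:cyclic}
Let $\psi:H\to C$ be an epimorphism onto a cyclic $p$-group, and let $H$ act
on $C$ by translation through $\psi$. Then some lift realizes $V^\#\times C$.
\end{lemma}
\begin{proof}
Choose any $\iota$, and set $m=|C|+1$,
$\mathcal B=\mathcal A[\varepsilon]/(\varepsilon^m)$,
$\tV=V\oplus\varepsilon\mathcal B$, and $\Lambda=1+\varepsilon\mathcal B$.
The group $\Lambda$ is a direct product of copies, permuted by $H$, of the
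group of units of $F[\varepsilon]/(\varepsilon^m)$ with constant term $1$.
The latter is an abelian $p$-group in which $1+\varepsilon$ has order at
least $|C|$, so it maps onto $C$. Multiplying over the copies gives an
$H$-invariant epimorphism $\eta:\Lambda\to C$. Let
\[
K=\{(x,h)\in\Lambda\rtimes H:\eta(x)=\psi(h)\}
\]
act on $\tV$ by $b\mapsto x\cdot hb$. Each element of $\tV^\circ$ is uniquely
of the form $vx$ with $v\in V^\#$ and $x\in\Lambda$. The map
$\Psi(vx)=(v,\eta(x))$ is a surjective $K$-map, and $I=\ker\eta$ is regular
on its fibres.
\end{proof}

\begin{lemma}\label{lem:dickson}
Suppose that $H$ has type \textup{(II)}, with $V=\F_q^2$. Then some lift
realizes
\[
\Omega=\{(v,v')\in V\times V:\det(v,v')=1\},
\]
mapped to $V^\#$ by the first coordinate.
\end{lemma}
\begin{proof}
Let $z=(x,y)^{\mathsf T}$, and let $R_k$ be the space of forms of degree $k$
in $\F_q[x,y]$. Write $h\in H$ as $g\sigma$, with $g\in\SL_2(q)$ and
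$\sigma\in\langle\phi\rangle$. For $w\in R_k$ and $Y\in R_k^2$, set
\[
(hw)(z)=w^\sigma(g^{-1}z),\qquad(hY)(z)=gY^\sigma(g^{-1}z),
\]
where $\sigma$ is applied to the coefficients. Then $(hw)(hv)=\sigma(w(v))$
and $(hY)(hv)=h(Y(v))$ for $v\in V$. The Dickson invariant \cite{Dickson}
\[
\Delta=\frac{x^{q^2}y-xy^{q^2}}{x^qy-xy^q}
=\sum_{i=0}^qx^{(q-1)i}y^{(q-1)(q-i)}
\]
is fixed by $H$, and $\Delta(v)=1$ for all $v\in V^\#$.

Put $j=q^2-q-3$, and choose $Y\in R_{j+2}^2$ with $\det(z,Y)=\Delta$. For
$h\in H$ we have $\det(z,hY-Y)=0$. Hence $hY-Y=c_hz$ for a unique
$c_h\in R_{j+1}$, and $c_{hh'}=c_h+hc_{h'}$.

Let $\mathcal M=\Hom_{\F_q}(V,R_j)$, with $H$ acting by
$(h\mu)(hv)=h(\mu(v))$. If $v_1,v_2$ is the standard basis of $V$, then
\[
\delta:\mathcal M\to R_{j+1},\qquad\delta\mu=x\mu(v_1)+y\mu(v_2),
\]
is an $H$-epimorphism, and $(\delta\mu)(v)=\mu(v)(v)$. Its kernel consists of
the maps $v\mapsto\det(v,z)\,r$ with $r\in R_{j-1}$. The group
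\[
K=\{(\mu,h)\in\mathcal M\rtimes H:\delta\mu=c_h\}
\]
maps onto $H$ with kernel $I=\ker\delta$. It acts on $\tV=V\oplus R_j$ by
\[
(\mu,h)(v,w)=(hv,\ hw+\mu(hv)).
\]
For $v\ne0$, define $\Psi(v,w)=(v,\ Y(v)+w(v)v)$. Since $\det(v,Y(v))=1$,
this maps $\tV^\circ$ onto $\Omega$. The second coordinate of
$\Psi((\mu,h)(v,w))$ is
\[
Y(hv)+c_h(hv)\,hv+\sigma(w(v))\,hv=(hY)(hv)+h(w(v)v)=h\bigl(Y(v)+w(v)v\bigr),
\]
so $\Psi$ is a $K$-map. Finally, $\Psi(v,w)=\Psi(v,w')$ if and only if $w'-w$
vanishes at $v$. This holds if and only if $w'-w=\det(v,z)\,r$ for some
$r\in R_{j-1}$, which is then unique. So $I$ is regular on the fibres of
$\Psi$.
\end{proof}

For type (IV) we use the fact that the inverses of pairwise non-proportional
vectors can be made linearly independent in $\mathcal A$.

\begin{lemma}\label{lem:three}
If $H$ has type \textup{(IV)}, then it has a regular lift.
\end{lemma}
\begin{proof}
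Fix $v_0\in V^\#$, and let $P$ be its stabilizer, of order $3$. Note that
$-1\in H$.

\medskip\noindent\emph{The modules.}
Regard $P$ as a one-dimensional module $E_0$ for $\Norm HP$. This normalizer
splits over $P$, so it has a $1$-cocycle with values in $E_0$ that is the
identity on $P$. Let $E_1$ be the $H$-module induced from $E_0$. Then $-1$
acts trivially on $E_1$. As $P$ fixes only one coset of $\Norm HP$, we have
$E_1=E_0\oplus F_1$ as $P$-modules, where the sum $F_1$ of the other
translates of $E_0$ is free. By Shapiro's lemma, there is a cocycle
$c:H\to E_1$ with $c(h)\notin F_1$ for all $h\in P^\#$.

For each prime $r\ne3$, the permutation module on the cosets of the subgroup
generated by $-1$ and a Sylow $r$-subgroup is projective. The dimensions of
these modules have greatest common divisor $3$. So every large multiple of
$3$ is the dimension of a projective $\F_3H$-module on which $-1$ acts
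trivially. Hence we can choose projective modules $J$ and $J'$, with $-1$
inverting $J$ and centralizing $J'$, such that $\dim J=\dim J'+\dim F_1$. Set
$E=E_1\oplus J'$, so that $|E|=3|J|$.

Choose an isomorphism of free $P$-modules $\theta_{v_0}:J\to F_1\oplus J'$,
and define $\theta_{hv_0}=h\theta_{v_0}h^{-1}:J\to E$ for $h\in H$. These
maps are well defined, and $\theta_{-v}=-\theta_v$.

\medskip\noindent\emph{The ring.}
Let $v_1,\dots,v_m$ represent the one-dimensional subspaces of $V$. For
$0\ne(a_i)\in\F_3^m$, the element $\sum_ia_i\prod_{k\ne i}v_k$ of the
symmetric algebra of $V$ is nonzero, as we see by reducing it modulo a $v_i$
with $a_i\ne0$. Choose a homomorphism from this algebra to $\overline{\F}_3$
that kills none of these finitely many elements and none of the $v_i$. Let
$F$ be its image and $\iota$ its restriction to $V$. In the corresponding
ring $\mathcal A$, the elements $v_1^{-1},\dots,v_m^{-1}$ are linearly
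independent over $\F_3$. They span an $H$-submodule $\mathcal A_-$.

The rule $v^{-1}\otimes j\mapsto\theta_v(j)$ now defines an $H$-homomorphism
$\mathcal A_-\otimes J\to E$. The module $\mathcal A_-\otimes J$ is
projective, hence injective, so this homomorphism extends to
$\mathcal A\otimes J$. Also $\mathcal A\otimes E$ maps onto $E$, because
$\mathcal A$ is a free $\F_3H$-module. Thus, for
$\mathcal M=\mathcal A\otimes(J\oplus E)$, there is an $H$-epimorphism
\[
\rho:\mathcal M\to E\qquad\text{with}\qquad\rho(v^{-1}\otimes j)=\theta_v(j)
\quad(v\in V^\#,\ j\in J).
\]

\medskip\noindent\emph{The lift.}
Set $\tV=V\oplus\mathcal M/(1\otimes J)$ and
$K=\{(\mu,h)\in\mathcal M\rtimes H:\rho(\mu)=c(h)\}$. Using the
$\mathcal A$-module structure of $\mathcal M$, let $K$ act by
\[
(\mu,h)(v,w)=(hv,\ hw+(hv)\mu).
\]
This is a lift, and
\[
|K|=|H|\,|\mathcal M|/|E|=|V^\#|\,|\mathcal M|/|J|=|\tV^\circ|.
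\]
It remains to show that a point $(v_0,w)$ has trivial stabilizer. Represent
$w$ by $v_0\nu$ with $\nu\in\mathcal M$. If $(\mu,h)$ fixes this point, then
$h\in P$ and
\[
h\nu-\nu+\mu=v_0^{-1}\otimes j\qquad\text{for some }j\in J.
\]
Apply $\rho$ and reduce modulo $F_1\oplus J'$. Since $P$ acts trivially on
the quotient, we get $c(h)\in F_1$, so $h=1$. Then
$\theta_{v_0}(j)=\rho(\mu)=c(1)=0$. Hence $j=0$ and $\mu=0$.
\end{proof}

\begin{theorem}\label{thm:lift}
Every admissible group has a regular lift.
\end{theorem}
\begin{proof}
We go through the types in Lemma~\ref{lem:list}. In type (I), $H$ has a
normal $p'$-subgroup with cyclic quotient. So $H$ has a cyclic $p$-quotient
$C$ onto which each vector stabilizer maps isomorphically. Then
$V^\#\times C$ is a regular $H$-set, and Lemma~\ref{lem:cyclic} applies.

In type (II), let $C=H/\SL_2(q)$. By Lemmas~\ref{lem:cyclic} and
\ref{lem:dickson} and by \eqref{eq:product}, some lift realizes
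$\Omega\times C$. This $H$-set is regular, because $\SL_2(q)$ is regular on
$\Omega$. In type (III) we take $K=H$ and $\tV=V$. Type (IV) is
Lemma~\ref{lem:three}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $G$ be extremal. Then $d=e^2-e>1$, and Theorem~\ref{thm:hls} gives a
Gagola pair $(G,N)$ with $|N|=e$. By Lemma~\ref{lem:basic}, $H$ is
admissible. Suppose that it does not have type (I). By
Proposition~\ref{prop:odd}, it has type (II). Proposition~\ref{prop:generic}
and Lemmas~\ref{lem:nine} and \ref{lem:eight} then give $q\in\{3,4,5\}$. So
$H$ is $\SL_2(3)$, $\SL_2(4)\cong\mathsf A_5$,
$\SL_2(4)\rtimes\Aut(\F_4)\cong\mathsf S_5$, or $\SL_2(5)$, with $e=q^2$. All
four cases occur by Proposition~\ref{prop:examples}. The last assertion
follows because $G$ is solvable exactly when $H$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
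The condition is necessary by Lemma~\ref{lem:basic}(iii). Conversely, let
$H\le\GL(N)$ be admissible, and set $V=\Irr(N)$. The group $H$ has equally
many orbits on $N$ and on $V$, so it is admissible on $V$ as well. Take a
regular lift $(K,\tV)$, as in Theorem~\ref{thm:lift}. By
Lemma~\ref{lem:regular}, the group $G=\Irr(\tV)\rtimes K$ forms a Gagola pair
with $\Irr(V)=N$, and it induces $H$ on $N$. By Lemma~\ref{lem:basic}, $G$
has a Gagola character and $N$ is its unique minimal normal subgroup.
\end{proof}

\end{document}
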